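\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\ga{\gamma}
\def\De{\Delta}
\def\ka{\kappa}
\def\la{\lambda}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\av}[1]{\bigl\langle #1\bigr\rangle}

\title[The Duren--Leung conjecture for $n\leq 5$]
{The Duren--Leung conjecture on logarithmic coefficients for $n\leq 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Duren--Leung conjecture states that the Koebe function maximises $\sum_{k=1}^n|\ga_k|^2$, where the $\ga_k$ are the logarithmic coefficients of a normalised univalent function. It follows from de Branges' theorem for $n\leq 2$, but for every $n\geq 3$ some of the weights in de Branges' method change sign. We prove the conjecture for $n=3,4,5$, with explicit remainders and with the cases of equality. The negative weights are compensated by applying the area theorem along the Loewner chain. For $n=4$, where the extremal problem is degenerate, we also need the squared modulus of a cubic polynomial in the coefficients. The cases $n\geq 6$ remain open.
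\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Logarithmic coefficients have been central to the theory of univalent functions since the work of Milin \cite{Milin}. Let $S$ be the class of univalent functions $f(z)=z+a_2z^2+\cdots$ on the unit disc. The logarithmic coefficients of $f\in S$ are defined by
\[
\log\frac{f(z)}{z}=2\sum_{k=1}^\infty \ga_kz^k .
\]
The Koebe function $z/(1-z)^2$ has $\ga_k=1/k$. Bieberbach's inequality says that $|\ga_1|\leq 1$, with equality only for rotations of the Koebe function, but $|\ga_k|\leq 1/k$ is false for $k\geq 2$, see \cite{Duren}. Duren and Leung \cite{DL} proved in 1979 that $\sum_{k=1}^\infty|\ga_k|^2\leq \pi^2/6$. The corresponding statement for the partial sums,
\begin{equation}\label{eq:DL}
\De_n(f):=\sum_{k=1}^n\Bigl(\frac1{k^2}-|\ga_k|^2\Bigr)\geq 0,\qquad f\in S,
\end{equation}
is known as the Duren--Leung conjecture, see Andreev and Duren \cite{AD} and Li \cite{Li}.

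To describe what is known, consider more generally the inequality
\begin{equation}\label{eq:weighted}
\sum_{k}\tau_k\Bigl(\frac1k-k|\ga_k|^2\Bigr)\geq 0,\qquad f\in S.
\end{equation}
De Branges \cite{dB} proved it for $\tau_k=(n+1-k)_+$, and thereby the Bieberbach conjecture, see also \cite{FP}, \cite{Wein}. Consequently \eqref{eq:weighted} holds for non-negative convex sequences with $\sum\tau_k/k<\infty$, see Zemyan \cite{Zem}. This gives \eqref{eq:DL} for $n\leq 2$, as well as the averaged version $\De_1+\cdots+\De_n\geq0$, see \cite{AD}. Li \cite{Li} obtained \eqref{eq:DL} under additional hypotheses on $f$. Roth \cite{Roth} and Ponnusamy and Sugawa \cite{PS} treated certain non-convex sequences, by checking that the solution of de Branges' system of differential equations with initial values $\tau_k$ is still decreasing. For \eqref{eq:DL} this monotonicity fails for every $n\geq3$, see Remark \ref{rem:negative}, and as far as we know the conjecture has not been proved for any $n\geq 3$.

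We settle the first three open cases.

\begin{thm}\label{thm:main}
Let $f\in S$ and $n\leq 5$. Then
\[
\sum_{k=1}^n|\ga_k|^2\leq\sum_{k=1}^n\frac1{k^2},
\]
with equality if and only if $f$ is a rotation of the Koebe function. Moreover,
\begin{enumerate}[\rm (i)]
\item $\De_3(f)\geq \frac17\,(1-|\ga_1|^2)$;
\item $\De_4(f)\geq \frac1{24}\,|3\ga_3-4\ga_1\ga_2+\ga_1^3|^2$;
\item $\De_5(f)\geq \frac1{200}\,(1-|\ga_1|^2)$.
\end{enumerate}
\end{thm}

The constants in (i)--(iii) have not been optimised. Summation by parts gives the following consequence.

\begin{cor}
If $\la_1\geq\cdots\geq\la_5\geq0$, then $\sum_{k=1}^5\la_k|\ga_k|^2\leq\sum_{k=1}^5\la_k/k^2$ for all $f\in S$.
\end{cor}

The proof is organised as follows. In Section \ref{sec:loewner} we write $\De_n$ as the integral, along a Loewner chain, of a diagonal form $\sum u_k|B_k|^2$. This step is de Branges' computation, except that some $u_k$ take negative values. In Section \ref{sec:area} we use the area theorem to bound $|B_k|^2$ by its two neighbours, by $|B_1|^2$ and by $1-|\ga_1|^2$. The last quantity is an integral of $|B_1|^2$ over the remaining part of the chain, so that a negative term at one time can be compensated by positive terms at later times. This suffices for $n=3$ and $n=5$, see Section \ref{sec:odd}; the polynomial inequalities required for $n=5$ are checked in Appendix \ref{app:five}. The degenerate case $n=4$ is the subject of Section \ref{sec:four}. Every step can be checked by hand.

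We do not prove \eqref{eq:DL} for $n\geq 6$. Section \ref{sec:loewner} is valid for all $n$, but the constants in Section \ref{sec:area} grow with the index and the negative terms become more numerous.

\section{The deficit as an integral along a Loewner chain}\label{sec:loewner}

In this section we derive the integral formula for $\De_n$ and list the weights occurring in it.

We recall the Loewner--Kufarev representation \cite[\S 6.1]{Pomm}. For every $f\in S$ there are functions $f_t\in S$, $t\geq0$, with $f_0=f$ and with locally absolutely continuous coefficients, and probability measures $\mu_t$ on the unit circle, such that for almost all $t$
\begin{equation}\label{eq:loewner}
\frac{\partial f_t}{\partial t}(z)=zf_t'(z)\int\frac{1+\ka z}{1-\ka z}\,d\mu_t(\ka)-f_t(z).
\end{equation}
Let $\ga_k(t)$ be the logarithmic coefficients of $f_t$. They are bounded in $t$, since $S$ is compact. For $|\ka|=1$ put
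\[
x_k=2k\,\ga_k(t)\,\bar\ka^k,\qquad B_k=2+2x_1+\cdots+2x_{k-1}+x_k,\qquad k\geq1 .
\]
For a function $F$ of $t$ and $\ka$ we write $\av{F}=\int F\,d\mu_t(\ka)$. Dividing \eqref{eq:loewner} by $f_t$ and comparing coefficients gives
\begin{equation}\label{eq:gammadot}
2\,\frac{d\ga_k}{dt}=\av{\ka^kB_k}.
\end{equation}
Throughout the paper
\[
y=e^{-t},\qquad s=1-y,\qquad \delta=\delta(t)=1-|\ga_1(t)|^2 .
\]

Fix $n$, and let $U_m$ denote the Chebyshev polynomials of the second kind. We define polynomials $u_1,\dots,u_n$ by
\begin{equation}\label{eq:defu}
\sum_{k=1}^nu_k(y)(1-\cos k\theta)=(1-X)\sum_{m=1}^n\frac{U_{m-1}(X)}{m},\qquad X=1-y+y\cos\theta .
\end{equation}
From the expansions
\begin{gather*}
U_{m-1}(1-2\sigma)=\sum_{j=1}^m\binom{m+j-1}{2j-1}(-4\sigma)^{j-1},\\
\Bigl(4\sin^2\frac\theta2\Bigr)^j=2\sum_{k=1}^j(-1)^{k-1}\binom{2j}{j-k}(1-\cos k\theta)
\end{gather*}
we obtain
\begin{equation}\label{eq:explicitu}
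u_k(y)=\sum_{j=k}^n(-1)^{j-k}\binom{2j}{j-k}A_j\,y^j,\qquad A_j=\sum_{m=j}^n\frac1m\binom{m+j-1}{2j-1}.
\end{equation}

The following identity is the one underlying \cite{dB}, \cite{FP}, \cite{Wein}. A version for an arbitrary polynomial in $X$ is given by Zhang \cite[(2.16)]{Zhang}. We include the short proof.

\begin{prop}\label{prop:identity}
For all $n\geq1$ and $T\geq 0$,
\begin{align}
4\De_n(f)&=\int_0^\infty\sum_{k=1}^nu_k(y)\av{|B_k|^2}\,dt,\label{eq:identity}\\
4e^{-T}\delta(T)&=\int_T^\infty y\av{|B_1|^2}\,dt.\label{eq:delta}
\end{align}
\end{prop}

\begin{proof}
Put $\tau_k=u_k+2\sum_{j>k}u_j$. Take $y=1$ in \eqref{eq:defu} and multiply by $\cot\frac\theta2$. Since $\cot\frac\theta2\,(1-\cos k\theta)=\sin k\theta+2\sum_{j<k}\sin j\theta$, we find $\tau_k(1)=1/k$. Next, \eqref{eq:explicitu} and $(j-k)\binom{2j}{j-k}=(j+k+1)\binom{2j}{j-k-1}$ give
\[
y(u_k+u_{k+1})'=ku_k-(k+1)u_{k+1},\qquad u_{n+1}=0 .
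\]
Summing from $k$ to $n$ shows that $\frac{d}{dt}\tau_k(y)=-ku_k(y)$.

Let $\beta_0=1$ and $\beta_k=1+x_1+\cdots+x_k$, so that $x_k=\beta_k-\beta_{k-1}$ and $B_k=\beta_k+\beta_{k-1}$. The modulus $|x_k|$ does not depend on $\ka$, and \eqref{eq:gammadot} gives
\[
\frac{d}{dt}|x_k|^2=2k\av{\Re\,\bar x_kB_k}=2k\av{|\beta_k|^2-|\beta_{k-1}|^2}.
\]
By the definition of $\tau_k$,
\[
\sum_k\tau_k\bigl(|\beta_k|^2-|\beta_{k-1}|^2\bigr)=\sum_ku_k\bigl(|\beta_k|^2+|\beta_{k-1}|^2-2\bigr).
\]
Hence $\Phi(t)=\sum_k\tau_k(y)(4-|x_k|^2)/k$ satisfies
\[
-\Phi'(t)=\sum_ku_k\av{2|\beta_k|^2+2|\beta_{k-1}|^2-|x_k|^2}=\sum_ku_k\av{|B_k|^2}.
\]
Since $\Phi(0)=4\De_n(f)$ and $\Phi(t)\to0$ as $t\to\infty$, we obtain \eqref{eq:identity}. For $n=1$ we have $u_1=y$ and $\Phi=4y\delta$, which gives \eqref{eq:delta}.
\end{proof}

Write $u_k=y^kp_k(s)$. From \eqref{eq:explicitu} we find $p_1=2s$, $p_2=\frac12$ for $n=2$, and
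\begin{align}
n=3:\quad &p_1=\tfrac23-\tfrac83s+5s^2,\qquad p_2=2s-\tfrac16,\qquad p_3=\tfrac13;\label{eq:p3}\\[4pt]
n=4:\quad &p_1=\tfrac16+\tfrac{13}3s-\tfrac{29}2s^2+14s^3,\qquad p_2=\tfrac13-3s+7s^2,\label{eq:p4}\\
&p_3=2s-\tfrac16,\qquad p_4=\tfrac14;\notag\\[4pt]
n=5:\quad &p_1=\tfrac{17}{30}-\tfrac{73}{15}s+\tfrac{317}{10}s^2-\tfrac{322}5s^3+42s^4,\label{eq:p5}\\
&p_2=-\tfrac1{15}+\tfrac{23}5s-\tfrac{101}5s^2+24s^3,\notag\\
&p_3=\tfrac7{30}-\tfrac{16}5s+9s^2,\qquad p_4=2s-\tfrac3{20},\qquad p_5=\tfrac15.\notag
\end{align}
We denote the positive and negative parts of $u_k$ by $u_k^+$ and $v_k$, so that $u_k=u_k^+-v_k$.

\begin{rem}\label{rem:negative}
The method of \cite{dB}, \cite{Roth}, \cite{PS} requires $u_k\geq0$ on $[0,1]$ for all $k$. However, $\tau_k(1)=1/k$ gives $u_{n-1}(1)=\frac1{n-1}-\frac2n$, which is negative for $n\geq3$.
\end{rem}

The next corollary is the mechanism which moves an error term to later times.

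\begin{cor}\label{cor:transfer}
Let $w(y)/y$ and $\phi(y)$ be bounded measurable functions on $(0,1]$, with $\phi$ vanishing near $0$. Then
\[
\int_0^\infty\Bigl(w(y)\av{|B_1|^2}-\phi(y)\,\delta\Bigr)dt=\int_0^\infty yM\av{|B_1|^2}\,dt,
\]
where
\[
M=\frac{w(y)}y-\frac14\int_y^1\frac{\phi(r)}{r^2}\,dr .
\]
If $M\geq c$, then this integral is at least $4c\,\delta(0)$. If $M>0$ for $0<y<1$, then the integral is non-negative, and it can vanish only if $f$ is a rotation of the Koebe function.
\end{cor}

\begin{proof}
Substitute \eqref{eq:delta} for $\delta$ and interchange the integrations. The lower bound follows from \eqref{eq:delta} with $T=0$. If $M>0$ and the integral vanishes, then $\av{|B_1|^2}=0$ almost everywhere, so that $\delta(0)=0$ and $|a_2|=2$.
\end{proof}

In particular, taking $w=u_1$ and $\phi=0$ recovers Theorem \ref{thm:main} for $n\leq2$.

\section{Estimates from the area theorem}\label{sec:area}

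The quantities $B_k$ are not independent of each other, because $f_t$ is univalent. Our aim here is to make this precise in the following form.

\begin{prop}\label{prop:pointwise}
For all $t\geq0$ and $|\ka|=1$,
\begin{align}
|B_2|^2&\leq\tfrac{14}5|B_1|^2+\tfrac12|B_3|^2+96\,\delta,\label{eq:B2}\\
|B_3|^2&\leq2|B_1|^2+3|B_2|^2+2|B_4|^2+40\,\delta,\label{eq:B3}\\
|B_4|^2&\leq\tfrac52|B_1|^2+\tfrac43|B_3|^2+\tfrac43|B_5|^2+120\,\delta.\label{eq:B4}
\end{align}
\end{prop}

We need some preparation. Fix $t$ and $\ka$, and put $g=\bar\ka\ga_1(t)$ and $a=\Re g$. Then $|g|^2=1-\delta$ and $B_1=2(1+g)$. Write
\[
\Bigl(\frac{f_t(z)}z\Bigr)^{-1/2}=H(\ka z),\qquad H(\zeta)=1-g\zeta+\sum_{k\geq2}h_k\zeta^k .
\]
The area theorem \cite[\S 2.2]{Duren}, applied to the univalent function $f_t(z^{-2})^{-1/2}$ on $|z|>1$, states that
\begin{equation}\label{eq:area}
\sum_{k\geq2}(2k-1)|h_k|^2\leq \delta .
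\end{equation}
We have $\sum_kx_k\zeta^k=-2\zeta H'(\zeta)/H(\zeta)$ and $H(\zeta)=(1-g\zeta)(1+\sum_{k\geq2}e_k\zeta^k)$, where $e_2=h_2$ and $e_k=h_k+ge_{k-1}$. Therefore
\begin{equation}\label{eq:xk}
\begin{gathered}
x_1=2g,\qquad x_2=2g^2-4e_2,\qquad x_3=2g^3-6e_3,\\
x_4=2g^4-8e_4+4e_2^2,\qquad x_5=2g^5-10e_5+10e_2e_3 .
\end{gathered}
\end{equation}

\begin{lem}\label{lem:midpoint}
For $k=2,3,4$ we have
\begin{equation}\label{eq:midpoint}
B_k=\tfrac12B_{k-1}+\tfrac12B_{k+1}+\tfrac12g^{k-1}(1-g)B_1+R_k,
\end{equation}
where
\[
|R_2|^2\leq\tfrac{24}5\,\delta,\qquad|R_3|^2\leq(18-10a^2)\,\delta,\qquad|R_4|^2\leq(45-32a^2)\,\delta .
\]
\end{lem}

\begin{proof}
By definition $2B_k-B_{k-1}-B_{k+1}=x_{k-1}-x_{k+1}$. Inserting \eqref{eq:xk} gives \eqref{eq:midpoint} with
\begin{align*}
R_2&=3(h_3+gh_2),\\
R_3&=4h_4+4gh_3+(4g^2-2-2h_2)h_2,\\
R_4&=5h_5+5gh_4+(5g^2-3-5h_2)(h_3+gh_2).
\end{align*}
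For $\la,\nu\geq0$ we have $|\la g^2-\nu|^2=(\la|g|^2+\nu)^2-4\la\nu a^2$, and hence, for every complex $\eta$,
\[
|\la g^2-\nu-\eta|^2\leq\bigl(\la|g|^2+\nu+|\eta|\bigr)^2-4\la\nu a^2 .
\]
By \eqref{eq:area} we have $|g|^2\leq1-3|h_2|^2$. Maximising over $|h_2|$ we get
\[
|4g^2-2-2h_2|^2\leq\bigl(\tfrac{73}{12}\bigr)^2-32a^2,\qquad
|5g^2-3-5h_2|^2\leq\bigl(\tfrac{101}{12}\bigr)^2-60a^2 .
\]
Now the Cauchy--Schwarz inequality and \eqref{eq:area} give
\begin{align*}
|R_2|^2&\leq9\bigl(\tfrac15+\tfrac13\bigr)\delta,\\
|R_3|^2&\leq\Bigl(\tfrac{16}7+\tfrac{16}5+\tfrac13\bigl((\tfrac{73}{12})^2-32a^2\bigr)\Bigr)\delta,\\
|R_4|^2&\leq\Bigl(\tfrac{25}9+\tfrac{25}7+\tfrac8{15}\bigl((\tfrac{101}{12})^2-60a^2\bigr)\Bigr)\delta .
\end{align*}
The constant terms in the last two lines are $17.82\ldots$ and $44.13\ldots$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pointwise}]
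We use the Cauchy--Schwarz inequality in the form
\begin{equation}\label{eq:CS}
\Bigl(\sum c_iz_i\Bigr)^2\leq\sum\la_iz_i^2\qquad\text{whenever }\la_i>0\text{ and }\sum c_i^2/\la_i\leq1 .
\end{equation}
It is applied to the moduli of the terms in \eqref{eq:midpoint}, with the $z_i$ among $|B_j|$ and $\sqrt\delta$.

For $k=2$ the total coefficient of $B_1$ is $\frac12(1+g-g^2)$. For $|g|=1$ we have $|1+g-g^2|=|1+\bar g-g|\leq\sqrt5$, and by the maximum principle the bound holds for $|g|\leq1$. So \eqref{eq:B2} follows from $\frac{25}{56}+\frac12+\frac1{20}<1$.

For $k=3,4$ we use $|\frac12g^{k-1}(1-g)|^2\leq\frac12(1-a)$. Then \eqref{eq:B3} and \eqref{eq:B4} follow from
\begin{gather*}
\frac{1-a}4+\frac1{12}+\frac18+\frac{18-10a^2}{40}=\frac{109}{120}-\frac{a+a^2}4\leq\frac{109}{120}+\frac1{16}<1,\\
\frac{1-a}5+\frac3{16}+\frac3{16}+\frac{45-32a^2}{120}=\frac{19}{20}-\frac{3a+4a^2}{15}\leq\frac{19}{20}+\frac3{80}<1,
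\end{gather*}
respectively.
\end{proof}

\section{The cases $n=3$ and $n=5$}\label{sec:odd}

For odd $n$ it is enough to combine Proposition \ref{prop:pointwise} with Corollary \ref{cor:transfer}. Note that (i) and (iii) of Theorem \ref{thm:main} imply the statement on equality for these $n$.

\begin{proof}[Proof of Theorem \ref{thm:main} for $n=3$]
By \eqref{eq:p3} we have $p_1\geq\frac{14}{45}$, and the only negative part is $v_2=y^2(\frac16-2s)_+$. On its support $y\geq\frac{11}{12}$, so that $u_3\geq\frac12v_2$. Hence \eqref{eq:B2} gives
\[
\sum_{k=1}^3u_k|B_k|^2\geq\bigl(u_1-\tfrac{14}5v_2\bigr)|B_1|^2-96\,v_2\,\delta .
\]
The corresponding function $M$ of Corollary \ref{cor:transfer} satisfies
\[
M\geq p_1-\tfrac{14}5\bigl(\tfrac16-2s\bigr)_+-24\int_0^s\bigl(\tfrac16-2r\bigr)_+\,dr .
\]
For $s\leq\frac1{12}$ the right hand side is $\frac15-\frac{16}{15}s+29s^2>0.19$. For $s\geq\frac1{12}$ it is $p_1-\frac16\geq\frac{13}{90}$. So $M\geq\frac17$, and \eqref{eq:identity} gives (i).
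\end{proof}

For $n=5$ three of the weights change sign. The facts that we need about the polynomials \eqref{eq:p5} are collected in the following lemma, which is proved in Appendix \ref{app:five}.

\begin{lem}\label{lem:five}
Let $n=5$. For $0<y\leq 1$ we have $u_1>0$,
\begin{equation}\label{eq:absorb}
u_2^+\geq3v_3,\qquad u_3^+\geq\tfrac12v_2+\tfrac43v_4,\qquad u_4^+\geq2v_3,\qquad u_5\geq\tfrac43v_4,
\end{equation}
and
\begin{equation}\label{eq:M5}
M:=p_1-\frac1y\Bigl(\frac{14}5v_2+2v_3+\frac52v_4\Bigr)-\int_y^1\bigl(24v_2+10v_3+30v_4\bigr)(r)\,\frac{dr}{r^2}\geq\frac1{200}.
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main} for $n=5$]
Multiply \eqref{eq:B2}, \eqref{eq:B3}, \eqref{eq:B4} by $v_2$, $v_3$, $v_4$ and add. By \eqref{eq:absorb}, the resulting coefficient of $|B_j|^2$ on the right hand side is at most $u_j^+$ for $j\geq2$. Therefore
\[
\sum_{k=1}^5u_k|B_k|^2\geq\bigl(u_1-\tfrac{14}5v_2-2v_3-\tfrac52v_4\bigr)|B_1|^2-(96v_2+40v_3+120v_4)\,\delta .
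\]
The function $M$ of Corollary \ref{cor:transfer} is the one in \eqref{eq:M5}, and \eqref{eq:identity} gives (iii).
\end{proof}

\section{The case $n=4$}\label{sec:four}

For even $n$ an additional argument is needed. Milin and Grinshpan \cite{MG} showed that \eqref{eq:weighted}, for a finite sequence, implies $\sum\tau_k\sin k\theta\geq0$ on $[0,\pi]$. For even $n$ the Fej\'er--Jackson polynomial $\sum_{k=1}^n\frac1k\sin k\theta$ has a triple zero at $\pi$, so no estimate $\De_n\geq c\,(1-|\ga_1|^2)$ with $c>0$ can hold. In \eqref{eq:p4} this shows up as $u_1(1)=v_3(1)$. We must therefore lower the coefficient of $|B_1|^2$ in \eqref{eq:B3} to $1$, and we do so at the cost of a total derivative.

With the notation of Section \ref{sec:area}, put
\begin{equation}\label{eq:defL}
\xi=-4h_2,\qquad L=\bar\ka^3\bigl(6\ga_3-8\ga_1\ga_2+2\ga_1^3\bigr)(t),\qquad N=3L+(3-g)B_1+4\xi .
\end{equation}
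By \eqref{eq:xk} we have $x_2=2g^2+\xi$ and $L=x_3-2gx_2+2g^3=2gh_2-6h_3$. So \eqref{eq:area} gives
\begin{equation}\label{eq:Lbound}
|\xi|^2\leq\tfrac{16}3\,\delta,\qquad|L|^2\leq\bigl(\tfrac43+\tfrac{36}5\bigr)\delta=\tfrac{128}{15}\,\delta .
\end{equation}
Moreover, with $m=1+g+g^2$,
\begin{equation}\label{eq:B2B3}
B_2=(1+g)B_1+\xi=\tfrac12B_1^2+\xi,\qquad B_3=(m+\xi)B_1+L .
\end{equation}

\begin{lem}\label{lem:Ldot}
For almost all $t$ we have $\frac d{dt}|L|^2=2\av{\Re\,\bar LN}$.
\end{lem}

\begin{proof}
By \eqref{eq:gammadot} the derivative of $6\ga_3-8\ga_1\ga_2+2\ga_1^3$ equals
\[
\av{\ka^3\bigl(3B_3-4gB_2+(3g^2-x_2)B_1\bigr)},
\]
and by \eqref{eq:B2B3} the expression multiplying $\ka^3$ is $N$.
\end{proof}

\begin{prop}\label{prop:sharp}
For all $t\geq0$ and $|\ka|=1$,
\[
|B_3|^2\leq|B_1|^2+2|B_2|^2+\tfrac32|B_4|^2+\tfrac12\Re\,\bar LN+120\,\delta .
\]
\end{prop}

\begin{proof}
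Assume first that $a\geq0$. Then $\vartheta=g^2(1-g)/(1+g)$ satisfies $|\vartheta|\leq1$, and \eqref{eq:midpoint} and \eqref{eq:B2B3} give
\[
B_3=\tfrac12(1+\vartheta)B_2+\tfrac12B_4+R_3-\tfrac12\vartheta\xi .
\]
Since $(|R_3|+\frac12|\xi|)^2\leq(\sqrt{18}+2/\sqrt3)^2\delta\leq30\,\delta$ and $\frac12+\frac16+\frac{30}{90}=1$, we obtain from \eqref{eq:CS}
\[
|B_3|^2\leq2|B_2|^2+\tfrac32|B_4|^2+90\,\delta .
\]
Using $|3-g|\leq\sqrt{10}$ we also have
\begin{align*}
|B_1|^2+\tfrac12\Re\,\bar LN&\geq|B_1|^2+\tfrac32|L|^2-\tfrac12\sqrt{10}\,|L||B_1|-2|L||\xi|\\
&\geq\tfrac78|L|^2-2|L||\xi|\geq-\tfrac87|\xi|^2\geq-7\delta .
\end{align*}
These two estimates prove the proposition in this case.

Now assume that $a\leq0$, and put $Z=|B_1|^2=4(1+2a+|g|^2)\leq8$. It suffices to show that
\[
G:=|B_1|^2+2|B_2|^2-|B_3|^2+\tfrac12\Re\,\bar LN\geq-120\,\delta .
\]
Substituting \eqref{eq:defL} and \eqref{eq:B2B3}, and using $\frac12(3-g)-2m=-\frac12(1+g)(1+4g)$, we find
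\begin{multline*}
G=Z\bigl(1+\tfrac12Z-|m|^2\bigr)+2\Re\,\bar\xi\bigl(B_1^2-Zm\bigr)+(2-Z)|\xi|^2+\tfrac12|L|^2\\
-\Re\,\bar L\Bigl(\tfrac14(1+4g)B_1^2+2(1+2g)\xi\Bigr).
\end{multline*}
The point of the correction $\frac12\Re\,\bar LN$ is that $L$ is now multiplied by $B_1^2$ instead of $B_1$. Expanding $|m|^2$ gives
\[
|m|^2=1+\tfrac12aZ-\delta(1-\delta)\leq1 .
\]
Also $|1+4g|\leq\sqrt{17}$ and $|1+2g|\leq\sqrt5$. Put $p=|h_2|$ and $q=|h_3|$, so that $|\xi|=4p$ and $|L|\leq2p+6q$. Then
\[
G\geq\tfrac12Z^2-Z\Bigl(16p+\tfrac14\sqrt{17}\,(2p+6q)\Bigr)-96p^2-8\sqrt5\,p(2p+6q).
\]
Minimising over $Z$ gives
\[
-G\leq\tfrac12(18.1\,p+6.2\,q)^2+132p^2+108pq\leq296p^2+221pq+20q^2 .
\]
Since $221pq\leq25p^2+489q^2$, this is at most $120(3p^2+5q^2)$, and \eqref{eq:area} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $n=4$]
In \eqref{eq:p4} we have $p_1=\frac16+s\,(\frac{13}3-\frac{29}2s+14s^2)$, where the quadratic factor exceeds $\frac12$, and $p_2$ has negative discriminant. So the only negative part is $v_3=y^3(\frac16-2s)_+$. For $s\leq\frac1{12}$,
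\[
p_2-2\bigl(\tfrac16-2s\bigr)=s+7s^2\geq0,\qquad\tfrac14y-\tfrac32\bigl(\tfrac16-2s\bigr)=\tfrac{11}4s\geq0,
\]
so that $u_2\geq2v_3$ and $u_4\geq\frac32v_3$. By \eqref{eq:identity}, Proposition \ref{prop:sharp} and Lemma \ref{lem:Ldot},
\[
4\De_4\geq\int_0^\infty\Bigl((u_1-v_3)\av{|B_1|^2}-120\,v_3\,\delta-\frac14v_3\frac d{dt}|L|^2\Bigr)dt .
\]
We integrate the last term by parts. We have $v_3(1)=\frac16$, and for $y>\frac{11}{12}$
\[
0\leq-\frac d{dt}v_3(y)=y^3\bigl(8y-\tfrac{11}2\bigr)\leq\tfrac52y^2 .
\]
Let $\chi$ be the indicator function of $[\frac{11}{12},1]$. Using \eqref{eq:Lbound} we get
\begin{equation}\label{eq:final4}
4\De_4\geq\frac1{24}|L|^2\Big|_{t=0}+\int_0^\infty\Bigl((u_1-v_3)\av{|B_1|^2}-\bigl(120\,v_3+\tfrac{16}3y^2\chi\bigr)\delta\Bigr)dt .
\end{equation}

It remains to show that the function $M$ of Corollary \ref{cor:transfer} is positive for $0<s<1$. For $s\leq\frac1{12}$,
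\[
M\geq p_1-\bigl(\tfrac16-2s\bigr)-30\bigl(\tfrac16s-s^2\bigr)-\tfrac43s=\tfrac{31}2s^2+14s^3 .
\]
For $s\geq\frac1{12}$ we have $M\geq p_1-\frac{23}{72}$, and we claim that $p_1>\frac13$ there. For $s\geq\frac13$ this follows from $p_1>\frac16+\frac12s$. On $[\frac1{12},\frac13]$ the polynomial $p_1$ is concave and $p_1(\frac1{12})>0.43$, which proves the claim.

So the integral in \eqref{eq:final4} is non-negative, and it vanishes only for rotations of the Koebe function. This gives (ii) and the statement on equality.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:five}}\label{app:five}

We first locate the negative parts of the polynomials \eqref{eq:p5}, and then verify \eqref{eq:absorb} and \eqref{eq:M5}. Let $I$ be the interval $0.1\leq s\leq0.26$.

\smallskip
\textbf{(1).} We have
\[
p_1=\bigl(s-\tfrac19\bigr)^2\bigl(42s^2-\tfrac{826}{15}s+\tfrac{341}{18}\bigr)+\tfrac{28}{1215}s+\tfrac{1213}{3645},
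\]
and the quadratic factor has negative discriminant. So $p_1>0.33$ on $[0,1]$.

Next, $p_2=-\frac1{15}+sQ(s)$ with $Q=\frac{23}5-\frac{101}5s+24s^2$. Here $Q>4$ on $[0,\frac1{60}]$ and $Q>\frac13$ everywhere. Hence $p_2>0$ for $s=\frac1{60}$ and for $s\geq\frac15$. Since $p_2$ is concave on $[0,0.28]$, it is positive on $[\frac1{60},1]$, and $p_2\geq\min\{p_2(0.1),p_2(0.26)\}>0.18$ on $I$.

Finally, $p_3=9(s-\frac8{45})^2-\frac{23}{450}$ is positive at both end points of $I$, and hence outside $I$. Altogether,
\begin{equation}\label{eq:vk}
v_2\leq y^2\bigl(\tfrac1{15}-4s\bigr)_+,\qquad v_3\leq\tfrac{23}{450}\,y^3,\qquad v_4=y^4\bigl(\tfrac3{20}-2s\bigr)_+,
\end{equation}
and $v_3=0$ outside $I$.

\smallskip
\textbf{(2).} The first and third inequalities of \eqref{eq:absorb} need only be checked on $I$. The first follows from $0.18>3\cdot\frac{23}{450}$. For the third we use
\[
yp_4+2p_3\geq0.74\,p_4+2p_3\geq18s^2-4.92\,s+0.355>0 .
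\]
The second and fourth inequalities need only be checked for $s\leq\frac3{40}$. The fourth reads $\frac15y\geq\frac15-\frac83s$, which is clear. For the second we have
\[
y^{-2}\bigl(u_3-\tfrac43v_4\bigr)\geq(1-s)\bigl(\tfrac1{30}-\tfrac8{15}s+9s^2\bigr).
\]
The right hand side is positive, and for $s\leq\frac1{60}$ it is at least $\frac1{30}-\frac{17}{30}s\geq\frac12(\frac1{15}-4s)$. By \eqref{eq:vk} this proves \eqref{eq:absorb}.

\smallskip
\textbf{(3).} By \eqref{eq:vk}, and because the area of a parabolic segment is two thirds of base times height,
\begin{gather*}
24\int_0^1\frac{v_2(r)}{r^2}\,dr\leq\frac1{75},\qquad30\int_0^1\frac{v_4(r)}{r^2}\,dr\leq\frac{27}{160},\\
10\int_0^1\frac{v_3(r)}{r^2}\,dr\leq10\cdot0.9\cdot\frac23\cdot0.16\cdot\frac{23}{450}<0.0491 .
\end{gather*}
The sum of these bounds is less than $0.232$. For $s\geq\frac3{40}$ we have $v_2=v_4=0$ and $2v_3/y\leq2\cdot0.81\cdot\frac{23}{450}<0.083$. So in this range
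\[
M>0.33-0.083-0.232=0.015 .
\]

For $s\leq\frac3{40}$ the terms with $v_3$ in \eqref{eq:M5} vanish, and $p_1\geq\frac{17}{30}-\frac{73}{15}s+26s^2$. The two terms with $v_4$ add up to at most $(\frac38-5s)+(\frac92s-30s^2)$. Denoting the sum of the two terms with $v_2$ by $V$, we get
\[
M\geq\tfrac{23}{120}-\tfrac{131}{30}s+56s^2-V .
\]
The quadratic polynomial exceeds $\frac1{10}$, and $V\leq\frac1{75}$ for $s\geq\frac1{60}$. For $s\leq\frac1{60}$ we have $V\leq\frac{14}5(\frac1{15}-4s)+\frac85s=\frac{14}{75}-\frac{48}5s$, so that $M\geq\frac{23}{120}-\frac{14}{75}=\frac1{200}$. This proves \eqref{eq:M5}. \qed

\begin{thebibliography}{99}

\bibitem{AD} V.V.~Andreev, P.L.~Duren, \emph{Inequalities for logarithmic coefficients of univalent functions and their derivatives}, Indiana Univ. Math. J. \textbf{37} (1988), 721--733.

\bibitem{dB} L.~de Branges, \emph{A proof of the Bieberbach conjecture}, Acta Math. \textbf{154} (1985), 137--152.

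\bibitem{Duren} P.L.~Duren, \emph{Univalent Functions}, Springer, 1983.

\bibitem{DL} P.L.~Duren, Y.J.~Leung, \emph{Logarithmic coefficients of univalent functions}, J. Analyse Math. \textbf{36} (1979), 36--43.

\bibitem{FP} C.H.~FitzGerald, Ch.~Pommerenke, \emph{The de Branges theorem on univalent functions}, Trans. Amer. Math. Soc. \textbf{290} (1985), 683--690.

\bibitem{Li} J.-L.~Li, \emph{Notes on the Duren--Leung conjecture}, J. Math. Anal. Appl. \textbf{332} (2007), 164--170.

\bibitem{Milin} I.M.~Milin, \emph{Univalent Functions and Orthonormal Systems}, Amer. Math. Soc., 1977.

\bibitem{MG} I.M.~Milin, A.Z.~Grinshpan, \emph{Logarithmic coefficients means of univalent functions}, Complex Variables Theory Appl. \textbf{7} (1986), 139--147.

\bibitem{Pomm} Ch.~Pommerenke, \emph{Univalent Functions}, Vandenhoeck \& Ruprecht, 1975.

\bibitem{PS} S.~Ponnusamy, T.~Sugawa, \emph{Sharp inequalities for logarithmic coefficients and their applications}, arXiv:1903.09974.

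\bibitem{Roth} O.~Roth, \emph{A sharp inequality for the logarithmic coefficients of univalent functions}, Proc. Amer. Math. Soc. \textbf{135} (2007), 2051--2054.

\bibitem{Wein} L.~Weinstein, \emph{The Bieberbach conjecture}, Internat. Math. Res. Notices (1991), 61--64.

\bibitem{Zem} S.M.~Zemyan, \emph{Estimates of logarithmic coefficients of univalent functions}, Internat. J. Math. Math. Sci. \textbf{16} (1993), 311--318.

\bibitem{Zhang} T.~Zhang, \emph{Proof of the Zalcman conjecture}, arXiv:2612.08910.

\end{thebibliography}

\end{document}
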